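\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\sP}{\#\mathrm{P}}

\title{A Computational Converse of the Holant Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
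Young showed that every equality between two real Holant functions comes from an orthogonal transformation. We ask whether an efficient algorithm can relate two Holant functions in any other way. For a broad class of real signature sets, on all finite domains, we show that it cannot unless $\FP=\sP$. If two sets do not differ by an orthogonal transformation and a rescaling, then the ratio of their Holant values is $\sP$-hard to compute. More generally, these sets factor uniquely into primes under the Kronecker product, and the Holant functions of distinct primes are algebraically independent over polynomial time: given a grid, it is $\sP$-hard to produce any nonzero polynomial of bounded degree that vanishes at their values. The only hypothesis is on one signature per set. It is met by generic symmetric signatures of arity at least three, and by all indecomposable ones with positive entries. Consequences include a computational form of Lov\'asz's theorem on homomorphism counts.
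\end{abstract}

\section{Introduction}

\paragraph{Holant problems and the Holant theorem.}
A finite set $\F$ of tensors, called signatures, assigns a number $Z_\F(\Omega)$ to each tensor network $\Omega$ built from them. Computing this number is the Holant problem of $\F$ \cite{CLX}. Valiant's Holant theorem \cite{Val} implies that an orthogonal change of basis leaves $Z_\F$ unchanged. Answering a question of Xia \cite{Xia}, Young \cite{You} proved the converse for real signatures: if $Z_\F=Z_\G$, then $\F$ and $\G$ differ by an orthogonal transformation. Cai and Young \cite{CY} obtained versions for complex signatures.

The Holant theorem matters because it turns one counting problem into another, and for that purpose equality is more than is needed. An identity
\[
Z_\F(\Omega)=c(\Omega)\,Z_\G(\Omega)
\]
would serve as well, for any polynomial-time computable $c$. The factor could be a determinant, a Gauss sum, or the output of an algorithm not yet discovered. So would a polynomial identity among several Holant values with efficiently computable coefficients. The known converses do not exclude such identities. Neither do the dichotomy theorems, now available on the Boolean domain \cite{LMW} and on every finite domain \cite{Zhou}, since two hard functions can have an easy ratio.

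\paragraph{Relations between Holant functions.}
Three kinds of identity are always present. We may change basis, rescale a signature, or take a Kronecker product, for which $Z_{\F\otimes\G}=Z_\F Z_\G$. Call two signature sets \emph{equivalent} if they differ by the first two operations, and call a set \emph{prime} if it is not a Kronecker product. We prove that there are no further efficient identities, under a hypothesis on a single signature. A symmetric signature $f$ of arity at least three is \emph{gapped} if it is not an orthogonal direct sum and the matrix obtained by joining two copies of $f$ along all inputs but one has a simple largest eigenvalue.

\begin{theorem}[informal]\label{thm:informal}
Consider finite sets of real signatures, on arbitrary domains, that contain corresponding gapped signatures.
\begin{enumerate}
\item If $\F$ and $\G$ are inequivalent, then computing $Z_\F/Z_\G$ is $\sP$-hard.
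\item Each set has a unique prime factorization. If $\PP_1,\dots,\PP_m$ are pairwise inequivalent primes, then it is $\sP$-hard to find, given $\Omega$, any nonzero polynomial of bounded degree that vanishes at $(Z_{\PP_1}(\Omega),\dots,Z_{\PP_m}(\Omega))$.
\end{enumerate}
\end{theorem}

The remaining signatures in each set are arbitrary and need not be symmetric. Gapped signatures are generic, and every indecomposable symmetric signature of arity at least three with positive entries is gapped. Some hypothesis is needed, because multiplying $\F$ by a tractable Kronecker factor changes $Z_\F$ by an easy ratio. We do not treat all real signature sets; see Section~\ref{sec:variations}.

For example, take the matching polynomial of a cubic multigraph and evaluate it at finitely many distinct nonnegative rationals. These values are algebraically independent over polynomial time. So are the numbers of independent sets, $3$-colorings and $5$-colorings of a graph.

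\paragraph{Earlier work.}
With one function and degree one, Theorem~\ref{thm:informal} asserts that a Holant problem is $\sP$-hard. That case is covered by Zhou's dichotomy \cite{Zhou}, and for graph homomorphisms by \cite{DG,BG}. With one function and higher degree, it says that the value cannot be confined to a short list, which Cai and Hemachandra \cite{CH} proved for $\#\mathrm{SAT}$. For relations with constant coefficients, the prototypes are Lov\'asz's theorem \cite{Lov} and the converses above. We know of no earlier result on several partition functions with computable coefficients.

Our main external tool is Young's duality theorem for quantum gadgets, which builds on Schrijver \cite{Sch} and Regts \cite{Reg}. Several other ideas have precedents. Kronecker powers are used to linearize polynomial identities on gadgets in \cite{Zhou}, and tensor squares to test generation of Lie algebras in \cite{ZZ}. Interpolation by products of powers, and the study of the Lie algebra acting on two wires, also occur in \cite{Zhou}. Our factorization theorem is an analogue of McKenzie's theorem for graphs \cite{McK}. Turning ambiguous oracle answers into a linear system comes from list decoding \cite{ALRS}.

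\paragraph{Overview.}
Section~\ref{sec:prelim} states the main result, Theorem~\ref{thm:main}, for a class of \emph{coupled} families that includes the gapped ones. Section~\ref{sec:proof} derives it from a density theorem: the signatures of actual gadgets, with no linear combinations, vary independently and freely in inequivalent primes. Section~\ref{sec:density} proves that theorem. The logarithm of a positive definite gadget turns Kronecker products into sums, and this shows that every symmetry of a product of primes permutes the factors. Duality, applied to such products, then rules out polynomial identities on gadgets. Section~\ref{sec:consequences} proves that gapped signatures give coupled families and derives the applications.

\section{Preliminaries, Background, and the Main Theorem}\label{sec:prelim}

\subsection{Grids and Gadgets}

A \emph{signature} of arity $r\ge1$ on a Euclidean space $V\cong\R^q$ is an element of $V^{\otimes r}$. We fix a finite index set $J$ and arities $(r_j)_{j\in J}$. A \emph{signature set} is a tuple $\F=(F_j)_{j\in J}$ of nonzero signatures of these arities on one space. Different sets may live on spaces of different dimensions.

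A \emph{grid} $\Omega$ is a multigraph in which each vertex has a label $j\in J$ and an ordering of its $r_j$ edge ends. Placing $F_j$ at the vertices labeled $j$ and contracting along all edges gives the Holant value $Z_\F(\Omega)$. As in \cite{You}, a grid may contain loops without vertices, each contributing the factor $q$.

A \emph{gadget} $K$ may also have ordered dangling edges, including bare wires. If it has $k$ dangling ends, contraction gives its signature $K_\F\in V^{\otimes k}$. A \emph{gate} on $k$ wires is a gadget with $k$ left and $k$ right ends, whose signature we regard as a matrix in $\End(V^{\otimes k})$. Gates can be composed and transposed.

Let $\Stab(\F)$ be the group of all $H\in O(V)$ with $H^{\otimes r_j}F_j=F_j$ for every $j$.

\begin{theorem}[Duality {\cite[Section 4]{You}}]\label{thm:duality}
For every real signature set $\F$ and every $k$, the signatures $K_\F$ of gadgets with $k$ dangling ends span the space of $\Stab(\F)$-invariant tensors in $V^{\otimes k}$.
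\end{theorem}

\subsection{Kronecker Products and Coupled Families}

If $\F$ is on $V$ and $\G$ is on $W$, their \emph{Kronecker product} $\F\otimes\G$ is the set on $V\otimes W$ with signatures $F_j\otimes G_j\in(V\otimes W)^{\otimes r_j}$. Every gadget satisfies
\begin{equation}\label{eq:mult}
K_{\F\otimes\G}=K_\F\otimes K_\G .
\end{equation}

\begin{definition}
An \emph{equivalence} from $\F$ to $\G$ is an isometry $H:V\to W$ such that each $H^{\otimes r_j}F_j$ is a scalar multiple of $G_j$. A \emph{decomposition} of $\F$ is an isometric identification $V=\bigotimes_sV_s$ under which $\F=\bigotimes_s\F_s$. The set $\F$ is \emph{prime} if $q\ge2$ and no decomposition has two factors of dimension at least two.
\end{definition}

Every set is equivalent to a product of primes, the product being empty when $q=1$. If $\F$ and $\G$ are equivalent, then $Z_\F(\Omega)=c(\Omega)Z_\G(\Omega)$, where $c(\Omega)$ is a product of fixed nonzero constants, one for each vertex.

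\begin{definition}\label{def:coupled}
A finite family of signature sets is \emph{coupled} if there are a gate $X$ on two wires and a gate $M$ on one wire such that the following hold in every member.
\begin{enumerate}
\item The matrices of $X$ and $M$ are symmetric and definite (positive or negative).
\item As an element of $\End(V)\otimes\End(V)$, the matrix of $X$ has full rank $q^2$.
\item The eigenvalue of $M$ of largest absolute value has odd multiplicity.
\end{enumerate}
\end{definition}

Equivalences preserve these conditions. By \eqref{eq:mult}, so do Kronecker products. They also pass to factors. Indeed, if $\bigotimes_sX_s$ is symmetric and definite, then each $X_s$ is symmetric or skew, and evaluating the quadratic form at product vectors shows that it is symmetric and definite. Ranks and top multiplicities are multiplicative. Thus a coupled family stays coupled when we add products and factors of its members.

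Here is the explicit criterion. For a symmetric signature $f$ of arity $r\ge3$, fixing $r-2$ inputs to a tuple $z$ of basis vectors gives a symmetric matrix $f_z$, called a \emph{slice}. We say that $f$ is \emph{indecomposable} if no nonzero proper subspace is invariant under all slices. By symmetry, this means that $f$ is not an orthogonal direct sum.

\begin{definition}
A nonzero symmetric signature $f$ of arity at least three is \emph{gapped} if it is indecomposable and the largest eigenvalue of $\sum_zf_z^2$ is simple.
\end{definition}

\begin{proposition}\label{prop:gapped}
Suppose that, for some index $j$, the $j$th signature of every member of a finite family is gapped. Then the family is coupled.
\end{proposition}

We prove this in Section~\ref{sec:gapped}.

\subsection{The Main Theorem}

Fix a real number field $\KK$ containing the entries of all signatures under discussion.

\begin{definition}
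A \emph{relation oracle} of degree $D$ for $\F_1,\dots,\F_m$ is any function, of polynomially bounded output length, that maps each grid $\Omega$ to a nonzero polynomial $R_\Omega\in\KK[z_1,\dots,z_m]$ of degree at most $D$ with
\[
R_\Omega\bigl(Z_{\F_1}(\Omega),\dots,Z_{\F_m}(\Omega)\bigr)=0 .
\]
\end{definition}

The polynomial may depend on $\Omega$ in an arbitrary way. We say that the Holant functions are \emph{algebraically independent over polynomial time} if every relation oracle of every fixed degree is $\sP$-hard under polynomial-time Turing reductions.

\begin{theorem}[Main Result]\label{thm:main}
Let $\PP_1,\dots,\PP_m$ be a coupled family of pairwise inequivalent primes with real algebraic entries. Then $Z_{\PP_1},\dots,Z_{\PP_m}$ are algebraically independent over polynomial time.
\end{theorem}

\section{From Density to Hardness: The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

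Throughout this section $\PP_1,\dots,\PP_m$ are as in Theorem~\ref{thm:main}, and $\PP_i$ is on a space $V_i$ of dimension $q_i\ge2$. A gadget $K$ determines the tuple $(K_{\PP_1},\dots,K_{\PP_m})$, and we evaluate polynomials at $K$ through this tuple. A polynomial is \emph{multihomogeneous} if it is homogeneous in each of the $m$ blocks of variables. The next theorem is proved in Section~\ref{sec:density}.

\begin{theorem}[Gadget density]\label{thm:density}
Let $G_i\subset O(V_i)$ be the group of equivalences from $\PP_i$ to itself. If a multihomogeneous polynomial vanishes at every gadget with $k$ dangling ends, then it vanishes at every tuple $(T_1,\dots,T_m)$ in which $T_i\in V_i^{\otimes k}$ is $G_i$-invariant.
\end{theorem}

A reduction can use only polynomially many gadgets, of polynomial size. We first show that so few suffice. Call $(T_1,\dots,T_m)$ a \emph{target} on $k$ wires if each $T_i\in\End(V_i^{\otimes k})$ is positive semidefinite and $O(V_i)$-invariant.

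\begin{lemma}\label{lem:test}
Fix $k$ and put $d=\sum_iq_i^k$. There are gates $K_1,\dots,K_s$ on $k$ wires with the following property for every $\Delta$. If a multihomogeneous polynomial $p$ of degree at most $\Delta$ vanishes at the \emph{test gates}
\[
K_1^{n_1}K_2^{n_2}\cdots K_s^{n_s},\qquad 0\le n_1,\dots,n_s<(\Delta+1)^d,
\]
then $p$ vanishes at every target on $k$ wires.
\end{lemma}

\begin{proof}
Call a gate \emph{positive} if its matrix is symmetric and positive definite in every $\PP_i$. The matrices of a positive gate have real powers. For positive gates $K_1,\dots,K_s$, let $Y$ be the Zariski closure of
\[
\{K_1^{t_1}\cdots K_s^{t_s}:t\in\R^s\}\subset\prod_i\End(V_i^{\otimes k}).
\]
The parametrization is real analytic, so $Y$ is irreducible. Choose the list so that $\dim Y$ is as large as possible. Appending another positive gate $K$ gives an irreducible variety that contains both $Y$ and $K$ and has the same dimension as $Y$. Hence $Y$ contains every positive gate.

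As a function of one $t_j$, the value $p(K_1^{t_1}\cdots K_s^{t_s})$ is a linear combination of functions $\mu^{t_j}$. Here $\mu$ ranges over the monomials of degree at most $\Delta$ in the $d$ eigenvalues of $K_j$, so there are at most $(\Delta+1)^d$ values of $\mu$. Apply a Vandermonde argument to one variable at a time. It shows that if $p$ vanishes at the test gates, then it vanishes on $Y$, and so at every positive gate.

Now consider the multihomogeneous polynomial
\[
\tilde p(W_1,\dots,W_m)=p(W_1^\top W_1,\dots,W_m^\top W_m)\prod_i\det W_i .
\]
It vanishes at every gate $K$, because either a determinant is zero or $K^\top K$ is positive. Given a target, Theorem~\ref{thm:density} shows that $\tilde p$ vanishes at $W_i=(T_i+\varepsilon I)^{1/2}$ for all $\varepsilon>0$. Dividing by the determinants and letting $\varepsilon\to0$ gives $p(T_1,\dots,T_m)=0$.
\end{proof}

The next lemma is due to Cai and Hemachandra \cite{CH}. We include the argument. All 3-CNF clauses are taken to have three distinct variables, and $\#\varphi$ is the number of satisfying assignments of $\varphi$.

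\begin{lemma}\label{lem:list}
Let $L$ be a constant. Any function that maps each 3-CNF formula $\varphi$ to a list of at most $L$ integers containing $\#\varphi$ is $\sP$-hard.
\end{lemma}

\begin{proof}
From Boolean circuits $C_1,\dots,C_t$ on $n$ inputs we can build a 3-CNF formula with exactly $\sum_j2^{(n+1)(j-1)}\#C_j$ satisfying assignments. One query thus yields at most $L$ candidates for the vector $(\#C_1,\dots,\#C_t)$.

We compute the counts of any $L$ or fewer circuits by recursion on $n$. Fix the first input of each circuit in both ways, and obtain at most $L$ candidates for the vector of counts of these restrictions. Some set of at most $L-1$ coordinates distinguishes all distinct candidates. One recursive call computes the true values in those coordinates. This identifies the true vector, and adding its entries in pairs gives the required counts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
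Fix a relation oracle of degree $D$ and put $N=D+1$. Given a 3-CNF formula $\varphi$ with $a=\#\varphi$, we compute a list of fewer than $N^m$ integers containing $a$. Lemma~\ref{lem:list} then finishes the proof.

\medskip\noindent\emph{The template.}
For each \emph{level} $t\in\{1,\dots,m\}$ take $N^{t-1}$ copies of $\varphi$, all on disjoint variables. Give each variable a pair of wires. On this pair place an empty \emph{weight slot}. For each clause place an empty \emph{clause slot} on the six wires of its variables. Compose the slots in any order, and close every wire into a loop. The \emph{type} $\theta$ of a slot records its level and whether it is a weight slot or a clause slot; in the latter case it also records the sign pattern of the clause. There are $9m$ types. Let $\nu_\theta$ be the number of slots of type $\theta$, and let $\nu=\sum_\theta\nu_\theta$.

A \emph{filling} $\xi$ consists of a matrix $\xi_{\theta,i}$ over $V_i$, on the appropriate number of wires, for each $\theta$ and $i$. Let $z_i(\xi)$ be the contraction of the template over $V_i$ with $\xi_{\theta,i}$ in all slots of type $\theta$. This is a polynomial in a constant number of variables, homogeneous of degree $\nu_\theta$ in $\xi_{\theta,i}$. If we choose an actual gate for each type, the template becomes a grid $\Omega$, and the corresponding filling satisfies $z_i(\xi)=Z_{\PP_i}(\Omega)$.

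\medskip\noindent\emph{The target filling.}
Let $E_0$ and $E_1$ be the projections onto the symmetric and antisymmetric subspaces of $V_i\otimes V_i$. They are $O(V_i)$-invariant, and both are nonzero because $q_i\ge2$. Define a filling $\xi^*$ as follows. Over $V_i$, the weight slots and clause slots of level $i$ receive
\[
\frac{E_0}{\tr E_0}+\frac{E_1}{\tr E_1}
\qquad\text{and}\qquad
\sum_{b\in\{0,1\}^3\text{ satisfying the clause}}E_{b_1}\otimes E_{b_2}\otimes E_{b_3},
\]
respectively. Over $V_i$, the weight slots of the other levels receive $I/q_i^2$ and their clause slots receive $I$. For each type, the resulting tuple is a target with rational entries. Expanding the trace according to the projection $E_0$ or $E_1$ on each pair of wires gives
\begin{equation}\label{eq:target}
z_i(\xi^*)=a^{N^{i-1}} .
\end{equation}

\medskip\noindent\emph{Transferring the relation.}
Let $B$ be the set of $\beta\in\mathbb N^m$ with $\sum_i\beta_i\le D$. For $\beta\in B$, let $W_\beta$ be the space of polynomials over $\KK$ that are homogeneous of degree $\beta_i\nu_\theta$ in $\xi_{\theta,i}$ for all $\theta$ and $i$. The space $W=\bigoplus_\beta W_\beta$ has dimension polynomial in $\nu$. It contains the unknown vector $w^*=(\prod_iz_i^{\beta_i})_{\beta\in B}$.

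Put $\Delta=|B|D\nu$. A \emph{test filling} is obtained by choosing, for each type, one of the test gates of Lemma~\ref{lem:test}. There are polynomially many test fillings, and each gives a grid of polynomial size. Query the oracle on all these grids. For the test filling $\xi$ it returns a nonzero vector $(c_\beta(\xi))_{\beta\in B}$ such that $w=w^*$ satisfies the linear equation
\[
\sum_{\beta\in B}c_\beta(\xi)\,w_\beta(\xi)=0 .
\]
Compute a basis $w^1,\dots,w^h$ of the subspace of $W$ cut out by these equations. Let $E(\xi)$ be the $|B|\times h$ matrix with entries $w^j_\beta(\xi)$.

At each test filling, the rows of $E(\xi)$ are linearly dependent. Every $|B|\times|B|$ minor of $E$ uses all the rows, so it is homogeneous in each block $\xi_{\theta,i}$, and its degree is at most $\Delta$. Apply Lemma~\ref{lem:test} to one type at a time. All these minors then vanish at $\xi^*$, so the rows of $E(\xi^*)$ are linearly dependent too. By Gaussian elimination we find a nonzero $c^*\in\KK^B$ with $(c^*)^\top E(\xi^*)=0$. Since $w^*$ lies in the span of the $w^j$, equation \eqref{eq:target} gives
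\[
\sum_{\beta\in B}c^*_\beta\,a^{\beta_1+\beta_2N+\dots+\beta_mN^{m-1}}=0 .
\]
The exponents are distinct and smaller than $N^m$. Hence $a$ is a root of a known nonzero polynomial of degree less than $N^m$. Expanding its coefficients in a basis of $\KK$ over $\mathbb Q$ gives such a polynomial with rational coefficients, and we list its integer roots. All numbers involved have polynomial bit length.
\end{proof}

\section{Kronecker Rigidity and Gadget Density}\label{sec:density}

We use the following observation twice. Suppose a nonzero element of $\bigotimes_{s,t}E_{st}$ is a pure tensor when the spaces are grouped by $s$, and also when they are grouped by $t$. Then it is pure over all pairs $(s,t)$. Indeed, its $s$th factor is obtained by contracting with a product of linear functionals on the other spaces, and such a contraction preserves purity with respect to $t$.

\begin{lemma}\label{lem:refine}
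Any two decompositions $V=\bigotimes_sV_s=\bigotimes_tV'_t$ of a coupled signature set have a common refinement. That is, there is a decomposition $V=\bigotimes_{s,t}V_{st}$ with $V_s=\bigotimes_tV_{st}$ and $V'_t=\bigotimes_sV_{st}$.
\end{lemma}

\begin{proof}
Regard $\A_s=\End(V_s)$ and $\A'_t=\End(V'_t)$ as subalgebras of $\End(V)$. Let $X$ and $M$ be the matrices of Definition~\ref{def:coupled}, with signs chosen to make them positive definite. Write $\mathfrak{sl}(V)$ for the traceless matrices. There is a unique expression
\[
\log X=c\,I\otimes I+h\otimes I+I\otimes h'+Y,
\qquad h,h'\in\mathfrak{sl}(V),\quad Y\in\mathfrak{sl}(V)\otimes\mathfrak{sl}(V).
\]
Let $L$ be the smallest subspace with $Y\in L\otimes\mathfrak{sl}(V)$. Let $\g\subset\mathfrak{sl}(V)$ be the smallest Lie algebra that contains $L$ and is stable under $\ad h$. These objects are defined without reference to either decomposition. Since $X$ is symmetric, $h$ is symmetric and $\g$ is closed under transposition.

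\medskip\noindent\emph{Step 1: $\g$ generates $\End(V)$, and $\g=[\g,\g]$.}
Let $\B$ be the unital associative algebra generated by $\g$. It is stable under conjugation by every $e^{th}$ with $t\in\R$, and $\log X-h\otimes I$ lies in $\B\otimes\End(V)$. The Lie product formula therefore gives
\[
X\in(e^h\B)\otimes\End(V).
\]
As $X$ has rank $q^2$, we get $\B=\End(V)$.

Suppose $z\in\g$ is orthogonal to $[\g,\g]$ under the inner product $\tr(a^\top b)$. For all $a,b\in\g$ we have $\langle[a^\top,z],b\rangle=\langle z,[a,b]\rangle=0$. Since $[a^\top,z]\in\g$, it follows that $z$ commutes with $\g$, and hence with $\End(V)$. A traceless scalar is zero, so $z=0$.

\medskip\noindent\emph{Step 2: the algebras $\A_{st}=\A_s\cap\A'_t$ generate $\End(V)$.}
By \eqref{eq:mult}, $X$ is a Kronecker product of positive definite matrices $X_s\in\A_s\otimes\A_s$. So $\log X=\sum_s\log X_s$. This gives $h=\sum_sh_s$ with $h_s\in\A_s$, and $Y=\sum_sY_s$ with $Y_s$ in the tensor square of the traceless part of $\A_s$. These traceless parts are mutually orthogonal. Hence $L$ is a direct sum of subspaces $L_s\subset\A_s$, and $\g$ is a direct sum of ideals $\g_s\subset\A_s$. In the same way, $\g$ is a direct sum of ideals $\g'_t\subset\A'_t$. Therefore
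\[
\g=[\g,\g]=\sum_{s,t}[\g_s,\g'_t]\subset\sum_{s,t}\g_s\cap\g'_t\subset\sum_{s,t}\A_{st},
\]
and the claim follows from Step 1.

\medskip\noindent\emph{Step 3: the refinement.}
The algebras $\A_{st}$ commute with one another. They are closed under transposition, so they are semisimple. An element of the center of one of them commutes with all of $\End(V)$ and is a scalar. Thus they are central simple, and multiplication identifies $\bigotimes_{s,t}\A_{st}$ with $\End(V)$. Comparing dimensions gives $\A_s=\bigotimes_t\A_{st}$ and $\A'_t=\bigotimes_s\A_{st}$.

Each $\A_{st}$ is a matrix algebra over $\R$ or over the quaternions. To exclude the second case, let $P$ be the projection onto the top eigenspace of $M$. It is a Kronecker product in both decompositions, so $P=\bigotimes_{s,t}p_{st}$ with $p_{st}\in\A_{st}$. After complexification, the rank of $P$ is the product of the ranks of the $p_{st}$ in the complex matrix algebras $\A_{st}\otimes\mathbb C$. Every element of a quaternionic matrix algebra has even rank there, whereas $P$ has odd rank. So all the $\A_{st}$ are real matrix algebras.

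Choose matrix units in each $\A_{st}$ with $e_{ab}^\top=e_{ba}$. Their products give an isometry $V\cong\bigotimes_{s,t}V_{st}$ with $\A_{st}=\End(V_{st})$, and this refines both tensor factorizations of $V$. Each signature is pure for both groupings of the spaces $V_{st}^{\otimes r_j}$, so it is pure over all pairs $(s,t)$.
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $\bigotimes_s\mathcal Q_s$ be a coupled product of primes. Every equivalence $H$ from it to a product of primes $\bigotimes_t\mathcal Q'_t$ is, up to a permutation of the factors, a Kronecker product of equivalences between primes. In particular, prime factorization is unique up to order and equivalence.
\end{theorem}

\begin{proof}
Pull back the second decomposition by $H$, absorbing the scalars into one factor, and apply Lemma~\ref{lem:refine}. By primality, for each $s$ there is exactly one $t=\pi(s)$ with $\dim V_{st}>1$, and the same holds with $s$ and $t$ exchanged. So $\pi$ is a bijection and $\A_s=\A'_{\pi(s)}$. This means that $H$ is, up to $\pi$, a Kronecker product of isometries $H_s$. The factors of a nonzero pure tensor are unique up to scalars, so $H_s$ is an equivalence from $\mathcal Q_s$ to $\mathcal Q'_{\pi(s)}$.
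\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $p$ have degree $n_i$ in the $i$th block. There is a linear functional $\ell$ with
\[
p(T_1,\dots,T_m)=\ell\Bigl(\bigotimes_iT_i^{\otimes n_i}\Bigr).
\]
Consider the coupled set $\Pi=\bigotimes_i\PP_i^{\otimes n_i}$. By \eqref{eq:mult}, the hypothesis says that $\ell(K_\Pi)=0$ for every gadget $K$ with $k$ dangling ends. By Theorem~\ref{thm:duality}, $\ell$ vanishes on all $\Stab(\Pi)$-invariant tensors of arity $k$.

The primes $\PP_i$ are pairwise inequivalent. So, by Theorem~\ref{thm:rigid}, each element of $\Stab(\Pi)$ permutes the copies of $\PP_i$ among themselves and acts on each copy by an element of $G_i$. It therefore fixes $\bigotimes_iT_i^{\otimes n_i}$ whenever each $T_i$ is $G_i$-invariant. Hence $p(T_1,\dots,T_m)=0$.
\end{proof}

\section{Consequences of Theorem~\ref{thm:main}}\label{sec:consequences}

\subsection{Gapped signatures}\label{sec:gapped}

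The first two steps below are related to the theory of primitive quantum channels \cite{SPWC}. We argue directly.

\begin{proof}[Proof of Proposition~\ref{prop:gapped}]
Let $f$ be gapped. Put $\Phi(A)=\sum_zf_zAf_z$ and $M=\Phi(I)$. The matrix $M$ belongs to a gate with two vertices. Its kernel is killed by all slices, so $M$ is positive definite. Let $\lambda$ be its largest eigenvalue and $u$ a unit eigenvector for $\lambda$. It remains to construct $X$.

\medskip\noindent\emph{Step 1: $\Phi^N(uu^\top)$ is positive definite for all large even $N$.}
Its range $U_N$ is spanned by the vectors $f_{z_1}\cdots f_{z_N}u$. Since $u=\lambda^{-1}Mu\in U_2$, we have $U_N\subset U_{N+2}$. Let $U_+$ and $U_-$ be the limits for even and odd $N$. The slices map $U_+$ into $U_-$ and $U_-$ into $U_+$, so $U_++U_-=V$.

Let $\mathcal E$ be the unital algebra generated by products of two slices. It is closed under transposition and contains $M$, hence also $uu^\top$. We have $U_+=\mathcal Eu$, and $U_-$ is $\mathcal E$-invariant. So either $u\in U_-$ or $u\perp U_-$. In the second case $U_+\perp U_-$, and $f$ vanishes whenever two of its arguments lie in $U_+$ or two lie in $U_-$. As $f$ has at least three arguments, this forces $f=0$, a contradiction. Thus $u\in U_-$, so $U_+\subset U_-$. Applying the slices gives $U_-\subset U_+$, and so $U_+=V$.

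\medskip\noindent\emph{Step 2: long products from the range of $\Phi$ span $\End(V)$.}
Let $L$ be the range of $\Phi$, and let $L^n$ be the span of the products of $n$ elements of $L$. The space $L$ is closed under transposition and contains the invertible matrix $M$. So $\dim L^n$ is nondecreasing, and for all large $n$,
\[
L^{n+1}=ML^n=L^nM .
\]
It follows that $\B=M^{-n}L^n$ does not depend on the large integer $n$. It also follows that $\B$ is a unital algebra closed under transposition, that $M\B M^{-1}=\B$, and that $L\subset M\B$. In particular, $A=\B u$ is invariant under $M$ and under $L$. For $a\in A$ and $y\in V$,
\[
\Bigl(\sum_z(f_za)(f_za)^\top\Bigr)y=\Phi(ay^\top)\,a\in A .
\]
As $y$ varies, the left side ranges over the span of the vectors $f_za$. Thus $A$ is invariant under all slices, and $A=V$.

Let $\B'$ be the commutant of $\B$. Since $\B u=V$, the map $c\mapsto cu$ is injective on $\B'$. Conjugation by $M$ preserves $\B'$ and is diagonalizable with positive eigenvalues. Suppose $McM^{-1}=\mu c$ with $0\ne c\in\B'$. Then $cu$ is an eigenvector of $M$ with eigenvalue $\mu\lambda$, so $\mu\le1$. The same argument for $c^\top$ gives $\mu^{-1}\le1$. Hence $\mu=1$ and $cu\in\R u$, so $c$ is a scalar. Therefore $\B'=\R I$. By the double commutant theorem $\B=\End(V)$, and so $L^n=\End(V)$ for all large $n$.

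\medskip\noindent\emph{Step 3: the gate $X$.}
The map $\Phi$ is self-adjoint for the trace inner product, so $\Phi^N$ also has range $L$. A ladder of $N$ pairs of copies of $f$ is a gadget with four dangling edges, whose matrix is $\Phi^N(yy'^\top)$ when two of them, the \emph{side edges}, are given the vectors $y$ and $y'$. Compose $n$ ladders, leaving their $2n$ side edges dangling. For large even $N$ and large $n$, Steps 1 and 2 show that the resulting linear map
\[
\tau:V^{\otimes2n}\to\End(V)
\]
is onto and that $\tau(u^{\otimes2n})$ is invertible.

Take two copies of this gadget, one on each of two wires, and join corresponding side edges through $M^\ell$. Let $(w_j)$ be an orthonormal eigenbasis of $M^{\otimes2n}$, with eigenvalues $\mu_j>0$. The matrix of the new gate is
\[
Y_\ell=\sum_j\mu_j^\ell\,\tau(w_j)\otimes\tau(w_j).
\]
The largest $\mu_j$ is simple, with eigenvector $u^{\otimes2n}$, so $Y_\ell$ is invertible for large $\ell$. Then $X=Y_\ell^\top Y_\ell$ is positive definite. Moreover,
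\[
X=\sum_{j,j'}(\mu_j\mu_{j'})^\ell\,a_{jj'}\otimes a_{jj'},\qquad a_{jj'}=\tau(w_j)^\top\tau(w_{j'}).
\]
The coefficients are positive and the $a_{jj'}$ span $\End(V)$, so $X$ has rank $q^2$. Finally, we can choose $N$, $n$ and $\ell$, in this order, large enough for all members of a finite family.
\end{proof}

If $f$ has positive entries, then so does $M$, and the eigenvalue condition holds by Perron's theorem. In general, a symmetric signature of arity $r\ge3$ can fail to be gapped only if $M$ has a repeated eigenvalue or some nonscalar matrix commutes with all slices. Both conditions are algebraic. The first fails for a diagonal signature with distinct positive entries. The second fails for $\sum_xa_x^{\otimes r}$, where $(a_x)$ is a basis of pairwise nonorthogonal vectors. Thus all signatures outside a proper algebraic subset are gapped.

\subsection{Ratios and general relations}

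Let $\F_1,\dots,\F_m$ be any coupled family with real algebraic entries, and let $\PP_1,\dots,\PP_s$ represent the classes of their prime factors. Decomposability and equivalence are first-order conditions over the reals, so the primes and all scalars can be chosen algebraic. Enlarge $\KK$ to contain them. Then
\begin{equation}\label{eq:monomial}
Z_{\F_i}(\Omega)=c_i(\Omega)\prod_{t=1}^sZ_{\PP_t}(\Omega)^{e_{it}},
\end{equation}
where $c_i(\Omega)\neq0$ is computable in polynomial time. By Theorem~\ref{thm:rigid}, the exponent vectors $e_i\in\mathbb N^s$ are well defined, and $e_i=e_{i'}$ exactly when $\F_i$ and $\F_{i'}$ are equivalent.

\begin{corollary}\label{cor:general}
Let $\F_1,\dots,\F_m$ be a coupled family with real algebraic entries.
\begin{enumerate}
\item If $e_1,\dots,e_m$ are linearly dependent, then there is a polynomial-time relation oracle. Otherwise $Z_{\F_1},\dots,Z_{\F_m}$ are algebraically independent over polynomial time.
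\item If the $\F_i$ are pairwise inequivalent, then every relation oracle of the form $R_\Omega=\sum_ib_i(\Omega)z_i$ is $\sP$-hard.
\end{enumerate}
\end{corollary}

\begin{proof}
An integer dependence among the $e_i$ gives a binomial relation by \eqref{eq:monomial}. For the hardness claims, substitute $z_i=c_i(\Omega)\prod_ty_t^{e_{it}}$ in $R_\Omega$. Under either hypothesis, distinct monomials of $R_\Omega$ become nonzero multiples of distinct monomials in $y$. The result is a relation oracle of bounded degree for the primes, and Theorem~\ref{thm:main} applies.
\end{proof}

Taking $m=2$ gives the converse in the title. We regard the ratio as a point of the projective line, and accept any answer when both values vanish.

\begin{corollary}[Computational converse]\label{cor:ratio}
Let $\F,\G$ be a coupled pair with real algebraic entries. If they are equivalent, then the ratio $Z_\F(\Omega):Z_\G(\Omega)$ is computable in polynomial time. Otherwise computing it is $\sP$-hard.
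\end{corollary}

\subsection{Matchings and graph homomorphisms}

For $\lambda\ge0$, let $f^\lambda$ be the symmetric Boolean signature of arity three with values $\lambda,1,0,0$ on inputs of Hamming weight $0,1,2,3$. On a cubic multigraph its Holant value is the sum over all matchings of $\lambda^{k}$, where $k$ is the number of unmatched vertices.

\begin{corollary}
For distinct nonnegative algebraic numbers $\lambda_1,\dots,\lambda_m$, these sums are algebraically independent over polynomial time on cubic multigraphs.
\end{corollary}

\begin{proof}
The slices $\left(\begin{smallmatrix}\lambda&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ do not commute, and the sum of their squares is not a scalar. So $f^\lambda$ is gapped, and it is prime because $q=2$. The two connected cubic multigraphs on two vertices have values $\lambda^2+1$ and $\lambda^2+3$. Their ratio is invariant under equivalence and determines $\lambda$. Now apply Theorem~\ref{thm:main}.
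\end{proof}

A \emph{weighted graph} $H$ has positive vertex weights $\alpha_x$ and a symmetric nonnegative matrix $A$ of edge weights, all algebraic. For a multigraph $G$, put
\[
\hom(G,H)=\sum_{\sigma:V(G)\to V(H)}\ \prod_v\alpha_{\sigma(v)}\prod_{vw\in E(G)}A_{\sigma(v)\sigma(w)} .
\]
Call $H$ \emph{reduced} if no two rows of $A$ are proportional. An unweighted graph becomes reduced, with the same homomorphism counts, when we merge vertices with equal neighborhoods and add their weights. Call two weighted graphs \emph{proportional} if they are isomorphic after rescaling $\alpha$ and $A$ by constants.

\begin{corollary}[Computational Lov\'asz theorem]\label{cor:hom}
Let $H_1,\dots,H_m$ be reduced, connected, nonbipartite weighted graphs, no two of them proportional. Then it is $\sP$-hard to find, given a multigraph $G$, a nonzero vector $b$ with $\sum_ib_i\hom(G,H_i)=0$.
\end{corollary}

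\begin{proof}
For one such graph $H$, let $\Lambda=\operatorname{diag}(\alpha)$ and $C=\Lambda^{1/2}A\Lambda^{1/2}$, and let $V$ be the range of $C$. The vectors $a_x=\Lambda^{1/2}Ae_x$ span $V$ and are pairwise nonproportional. Their Gram matrix $\Gamma=A\Lambda A$ is nonnegative with positive diagonal, and its support is connected. Put
\[
f_d=\sum_x\alpha_xa_x^{\otimes d},\qquad \F_H=(f_d,\ f_{d+1},\ C|_V).
\]
Choose $d\ge3$ so large that, for all the graphs, the tensors $a_x^{\otimes j}$ are linearly independent whenever $j\ge\lfloor(d-1)/2\rfloor$.

In a grid, a path through $j$ copies of $C$ between two of the $f$-vertices acts as a path of length $j+2$ in a homomorphism count. A closed cycle of $j$ copies of $C$ acts as a cycle of length $j$, and a vertexless loop contributes a known nonzero factor. So a solution of the stated problem gives a linear relation oracle for the sets $\F_{H_i}$.

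The slices of $f_d$ span the same space as the matrices $a_xa_x^\top$. An invariant subspace therefore contains or is orthogonal to each $a_x$, and connectivity shows that $f_d$ is indecomposable. The sum of the squared slices has the same nonzero eigenvalues, with multiplicities, as $\Gamma\Lambda\Gamma'\Lambda$, where $\Gamma'_{xy}=\Gamma_{xy}^{d-1}$. This matrix is nonnegative and irreducible, so its largest eigenvalue is simple. Thus $f_d$ is gapped.

Suppose $O$ is an equivalence from $\F_H$ to $\F_{H'}$. A sum $\sum_xu_x\otimes v_x\otimes w_x$ with the $u_x$ independent, the $v_x$ independent and the $w_x$ pairwise nonproportional determines its terms \cite{LRA}. By the choice of $d$, this applies to $f_d$ and $f_{d+1}$. After matching the vertices, we get $Oa_x=s_xa'_x$, with both $\alpha_xs_x^d/\alpha'_x$ and $\alpha_xs_x^{d+1}/\alpha'_x$ independent of $x$. So $s_x$ is constant and $\alpha$ is proportional to $\alpha'$. Since $A_{xy}=\langle a_x,(C|_V)^{-1}a_y\rangle$, the matrices $A$ and $A'$ are proportional too. Hence the sets $\F_{H_i}$ are pairwise inequivalent, and part 2 of Corollary~\ref{cor:general} applies.
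\end{proof}

Tensor products of such graphs are again reduced, connected and nonbipartite, and they multiply homomorphism counts. Independent sets, $3$-colorings and $5$-colorings are counted by graphs on $2$, $3$ and $5$ vertices. Distinct monomials in these counts correspond to products with distinct numbers of vertices. Corollary~\ref{cor:hom} therefore shows that the three counts are algebraically independent over polynomial time.

\section{Possible Variations of Theorem~\ref{thm:main}}\label{sec:variations}

\subsection{Sets that are not coupled}

Corollary~\ref{cor:ratio} fails for arbitrary sets. Let $\mathcal E$ consist of Boolean equality signatures, so that $Z_{\mathcal E}(\Omega)=2^{k}$ for a grid with $k$ components. Then $\F$ and $\F\otimes\mathcal E$ are inequivalent but have an easy ratio. A theorem for all real signature sets would have to account for every tractable factor, and for direct sums. We leave this open. The coupling hypothesis enters only through Theorem~\ref{thm:rigid}, so our hardness proof applies to any family whose Kronecker products have only the symmetries described there.

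\subsection{Stronger notions of independence}

We have fixed the degree of the relations. We do not know whether Theorem~\ref{thm:main} holds when the degree may grow polynomially with the grid. One may also ask whether $Z_{\PP_1}(\Omega)$ stays hard when the other values $Z_{\PP_i}(\Omega)$ are supplied with the input. This cannot hold without an arithmetic hypothesis, because Galois conjugate signature sets determine each other's values. We do not know whether it holds for rational signatures.

\end{document}
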